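# Extremes of the Karlin model with multiplicative noise: all limits, sharp conditions, and phase coexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Wang found three limits for the extremes of the Karlin model with multiplicative noise, each under sufficient conditions. For regularly varying noise and an arbitrary signal distribution, we find all possible limits and give necessary and sufficient conditions for convergence. Every limit is a superposition of the three known ones, and all seven combinations occur. If the urn frequencies follow an asymptotically exact power law, only four occur. The technical assumptions of the known critical theorem are removed.

## 1. The model and previous results

Let $p_1\ge p_2\ge\dots>0$ sum to one. We assume throughout that
$$\nu(x):=\#\{k:p_k\ge 1/x\}\in RV_\beta,\qquad 0<\beta<1,$$
where $RV_\beta$ denotes regular variation at infinity with index $\beta$.

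Let $(Y_i)$, $\boldsymbol\varepsilon=(\varepsilon_k)$ and $(Z_i)$ be independent i.i.d. sequences, with $\mathbb P(Y_i=k)=p_k$. The signal $\varepsilon$ and the noise $Z$ are nonnegative and not a.s. zero. Put
$$X_i=\varepsilon_{Y_i}Z_i,\qquad \xi_n=\sum_{i=1}^n\delta_{(X_i/r_n,\;i/n)},\qquad \bar F(x)=\mathbb P(\varepsilon>x),\qquad T(x)=\mathbb P(Z>x).$$
Point processes live on $(0,\infty]\times[0,1]$, with the vague topology. We use the conventions $T(x/0)=0$ and $0\cdot\infty=0$. Let $\mu_\alpha$ be the measure with $\mu_\alpha(x,\infty]=x^{-\alpha}$, and set
$$\Phi(t)=\sum_k(1-e^{-tp_k}).$$
It is classical that $\Phi(t)\sim\Gamma(1-\beta)\nu(t)$ as $t\to\infty$ [9, 7].

When $\bar F\in RV_{-\alpha}$, choose $s_n$ with $\Phi(n)\bar F(s_n)\to1$. When $T\in RV_{-\gamma}$, choose $z_n$ with $nT(z_n)\to1$. The indices $\alpha,\gamma$ are always positive; $\gamma$ is called $\alpha'$ in [3].

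**The limit processes.** Let $Q$ be a Sibuya variable, with $\mathbb Ez^Q=1-(1-z)^\beta$. Let $S$ be positive stable, with $\mathbb Ee^{-tS}=e^{-t^\beta}$, and independent of $\boldsymbol\varepsilon$. Put $W=\sum_kp_k\varepsilon_k^\gamma$. For $a,b,c\ge0$, let $\Xi_{a,b,c}$ be the sum of the following two processes.

* The cluster process $\sum_j\sum_{i\le Q_j}\delta_{(y_jZ_{j,i},\,U_{j,i})}$. Here $(y_j)$ is Poisson with intensity $a\mu_\alpha$, the $Q_j$ and $Z_{j,i}$ are copies of $Q$ and $Z$, and the $U_{j,i}$ are uniform on $[0,1]$. These are all independent of each other and of everything else.
* A process which, given $(S,\boldsymbol\varepsilon)$, is Poisson with intensity $(b^{1/\beta}S+cW)\,\mu_\gamma\otimes\mathrm{Leb}$.

We call $a$, $b$, $c$ the *signal*, *logistic* and *noise* weights.

**Previous results.** The model without noise was treated in [2]. The best result I know for the model with noise is the main theorem of Durieu and Wang [3, Theorems 1.1 and 4.1]. It has three parts.

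1. Suppose $\bar F\in RV_{-\alpha}$ and $\int_0^\infty T(x)^{\beta-\eta}x^{\alpha+\eta-1}dx<\infty$ for some $\eta>0$. Then $\xi_n\Rightarrow\Xi_{1,0,0}$ with $r_n=s_n$.
2. Suppose $T\in RV_{-\gamma}$ and $\sum p_k\varepsilon_k^{\gamma+\eta}<\infty$ a.s. for some $\eta>0$. Then $\xi_n\Rightarrow\Xi_{0,0,1}$ with $r_n=z_n$, conditionally on almost every $\boldsymbol\varepsilon$.
3. Suppose both tails are regularly varying and $\alpha=\beta\gamma$. Put $K(x)=\mathbb E[T(x/\varepsilon)^\beta]$ and $L_Z(x)=x^\gamma T(x)$. Then $\xi_n\Rightarrow\Xi_{0,1,0}$ when $\Phi(n)K(r_n)\to1$, provided that:
   * $\nu(x)\sim Cx^\beta$;
   * $\varepsilon$ has a density, and the slowly varying factors of this density and of $T$ satisfy almost-monotonicity conditions;
   * $\max\{\bar F(x(1\wedge L_Z(x)^{-1/\gamma})),\,x^{-\alpha},\,T(x)^\beta\}=o(K(x))$.

Durieu and Wang note that their proof cannot dispense with $\nu(x)\sim Cx^\beta$. They also give regularly varying examples that violate the last condition.

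## 2. New results

Define
$$H_n(r)=\mathbb E\,\Phi\big(nT(r/\varepsilon)\big),\qquad I_\alpha=\int_0^\infty T(x)^\beta\alpha x^{\alpha-1}dx,\qquad J(c)=\mathbb E\,\Phi(c\varepsilon^\gamma).$$
Thus $H_n(r)$ is the expected number of urns that produce a value above $r$ in a sample of Poisson size with mean $n$. The process $\Xi_{a,b,c}$ is locally finite when $aI_\alpha+J(c)<\infty$.

A limit process is *proper* if it is not a.s. empty and a.s. has no point at height $\infty$. Convergence is *joint* if the pair $(\xi_n,\boldsymbol\varepsilon)$ converges in distribution.

**Theorem 1 (classification).** *Let $T\in RV_{-\gamma}$, and let the law of $\varepsilon$ and the sequence $r_n>0$ be arbitrary. Consider the condition that, for some $a,c\in[0,\infty)$ and $\alpha,H\in(0,\infty)$,*
$$nT(r_n)\to c,\qquad \Phi(n)\bar F(xr_n)\to ax^{-\alpha}\ \ (x>0),\qquad H_n(r_n)\to H. \tag{C}$$

*(i) The sequence $\xi_n$ converges jointly to a proper limit if and only if (C) holds. The limit is $\Xi_{a,b,c}$, where*
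$$b=H-aI_\alpha-J(c)\ \ge 0.$$

*(ii) If $\xi_n$ merely converges in distribution to a proper limit, that limit is still some $\Xi_{a,b,c}$. Moreover (C) holds, except possibly when $W$ is distributed as a constant multiple of $S$.*

*(iii) If $\bar F\in RV_{-\alpha}$, one can choose $r_n$ with $H_n(r_n)\to1$. Every subsequence of $\xi_n$ then has a further subsequence converging jointly to some $\Xi_{a,b,c}$ with $aI_\alpha+b+J(c)=1$.*

In particular, under (C),
$$\mathbb P\Big(\max_{i\le n}X_i\le xr_n\Big)\to \exp\big(-aI_\alpha x^{-\alpha}-bx^{-\beta\gamma}\big)\,\mathbb Ee^{-cWx^{-\gamma}}.$$
As in [2, 3], convergence of the empirical random sup-measures also follows.

We call the set of positive weights the *phase*. We will see that it does not depend on the normalization. The next theorem replaces each of the three sufficient conditions of [3] by an exact one.

**Theorem 2 (pure phases).**

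*(S) Let $\bar F\in RV_{-\alpha}$, let $Z$ be arbitrary with $I_\alpha<\infty$, and take $r_n=s_n$. Then $\xi_n\Rightarrow\Xi_{1,0,0}$ if and only if $H_n(s_n)\to I_\alpha$.*

*(N) Let $T\in RV_{-\gamma}$, let $\varepsilon$ be arbitrary with $J(1)<\infty$, and take $r_n=z_n$. Then $\xi_n\Rightarrow\Xi_{0,0,1}$ if and only if $H_n(z_n)\to J(1)$. This convergence holds conditionally on almost every $\boldsymbol\varepsilon$ if and only if*
$$\mathbb E\,\nu(G(\varepsilon))<\infty,\qquad\text{where } G(y)=\sup_{x>0}\frac{T(x/y)}{T(x)}.$$

*(L) Let $\bar F\in RV_{-\alpha}$ and $T\in RV_{-\gamma}$. Some normalization gives joint convergence to $\Xi_{0,1,0}$ if and only if $H_n(s_n)\to\infty$ and $H_n(z_n)\to\infty$. Any $r_n$ with $H_n(r_n)\to1$ then works. The condition holds whenever $I_\alpha=J(1)=\infty$.*

For the frequencies allowed in the critical theorem of [3], the criterion is simpler and coexistence is restricted.

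**Theorem 3.** *Let $\nu(x)\sim Cx^\beta$ and $T\in RV_{-\gamma}$, and let $\varepsilon$ be arbitrary.*

*(i) Some normalization gives joint convergence to $\Xi_{0,1,0}$ if and only if*
$$\bar F(x)+T(x)^\beta=o(K(x)).$$
*The normalization is then given by $\Phi(n)K(r_n)\to1$.*

*(ii) If (C) holds and $b>0$, then $a=c=0$.*

*(iii) Suppose also that $T(x)\sim C'x^{-\gamma}$. A proper joint limit exists for some normalization exactly in the following cases:*

* *$\bar F\in RV_{-\alpha}$ with $\alpha<\beta\gamma$ (signal phase);*
* *$\mathbb E\varepsilon^{\beta\gamma}<\infty$ (noise phase);*
* *$x\mapsto\mathbb E(\varepsilon^{\beta\gamma}\wedge x)$ is unbounded and slowly varying (logistic phase).*

The critical line $\alpha=\beta\gamma$ has a phase diagram of its own.

**Theorem 4.** *Let $\alpha=\beta\gamma$, and suppose that for real $\lambda,\sigma,\tau$,*
$$\Phi(x)\sim C_0x^\beta\log^\lambda x,\qquad \bar F(x)\sim C_1x^{-\alpha}\log^\sigma x,\qquad T(x)^\beta\sim C_2x^{-\alpha}\log^\tau x .$$
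*Put $d=\lambda+\sigma$. Then $\xi_n$ converges jointly as follows.*

| Region | Normalization | Limit |
|---|---|---|
| $d\ge-1$ and $\tau\ge-1$ | $H_n(r_n)\to1$ | $\Xi_{0,1,0}$ |
| $\tau<\min(d,-1)$ | $s_n$ | $\Xi_{1,0,0}$ |
| $d<\min(\tau,-1)$ | $z_n$ | $\Xi_{0,0,1}$ |
| $d=\tau<-1$ | $z_n$ | $\Xi_{a,0,1}$ with $a=\gamma^\lambda C_0C_1/C_2$ |

*If $d,\tau>-1$, then, with $\mathrm B$ the beta function,*
$$r_n^\alpha\sim\beta\gamma^{-\sigma-\tau}C_0C_1C_2\,\mathrm B(d+1,\tau+1)\,n^\beta(\log n)^{d+\tau+1}.$$

So the assumption on $\nu$ in [3] cannot simply be deleted. For Pareto $\varepsilon$ and $Z$, the phase changes when $\lambda<-1$. When $\lambda>-1$, the rule $\Phi(n)K(r_n)\to1$ gives a value of $r_n^\alpha$ that is off by the factor $\lambda+1$.

**Theorem 5.** *For every $\beta\in(0,1)$ and $\gamma>0$, each of the seven nonempty subsets of $\{a,b,c\}$ is the phase of a model that satisfies (C) and has $\bar F\in RV_{-\beta\gamma}$ and $T\in RV_{-\gamma}$.*

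The proofs condition on $\boldsymbol\varepsilon$, as [3] does in the noise regime. The main new step is the uniform integrability argument of Lemma 2, which replaces all estimates of occupancy counts. Below, $C$ denotes a constant that may change from line to line.

## 3. Subsequential limits

We use three elementary facts. For standard properties of regular variation, see [1].

**(F1)** The function $\Phi$ is increasing and concave, with $\Phi(0)=0$. Hence
$$(s\wedge1)\Phi(t)\le\Phi(st)\le(s\vee1)\Phi(t).$$
By monotonicity, $\Phi(ns)/\Phi(n)\to s^\beta$ uniformly for bounded $s\ge0$. Also $\sup_{t>0}\Phi(st)/\Phi(t)\to0$ as $s\downarrow0$. Indeed, $\Phi(t/2)/\Phi(t)$ is continuous and less than $1$, with limits $1/2$ at zero and $2^{-\beta}$ at infinity, so its supremum is less than $1$.

**(F2)** Let $V_k\ge0$ be finite and i.i.d. The conditions $\mathbb E\Phi(V)<\infty$ and $\mathbb E\nu(V/x)<\infty$ are equivalent, for any $x>0$. If they hold, then $\sum_k(1-e^{-p_kV_k})<\infty$ a.s., so $\sum p_kV_k<\infty$ a.s. If they fail, then $\sum_k\mathbb P(p_kV_k\ge x)=\infty$ for every $x$, so $\sup_kp_kV_k=\infty$ a.s. In particular, $W<\infty$ a.s. if and only if $J(1)<\infty$.

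**(F3)** If $T\in RV_{-\gamma}$ and $\kappa>0$, then $T(\kappa x)\le C_\kappa T(x)$ for all $x\ge0$, with some $C_\kappa\ge1$. Hence $H_n(\kappa r)\le C_\kappa H_n(r)$.

Given $\boldsymbol\varepsilon$, the $X_i$ are i.i.d. Let $\Lambda_n=n\mathbb P(X_1/r_n\in\cdot\mid\boldsymbol\varepsilon)$, restricted to $(0,\infty]$. For bounded $h\ge0$ vanishing on a neighbourhood of $0$, put $g_h(y)=\mathbb Eh(yZ)$. Then $\Lambda_n(h)=\sum_knp_kg_h(\varepsilon_k/r_n)$. By independence,
$$\mathbb Ee^{-\Lambda_n(h)}=\prod_k(1-x_{n,k}),\qquad x_{n,k}:=\mathbb E\big[1-e^{-np_kg_h(\varepsilon/r_n)}\big],\qquad \sum_kx_{n,k}=\mathbb E\Phi\big(ng_h(\varepsilon/r_n)\big). \tag{1}$$

Write $C_c^+$ for the nonnegative continuous functions with compact support. For $f\in C_c^+((0,\infty]\times[0,1])$, put $h_f(x)=\int_0^1(1-e^{-f(x,u)})\,du$.

**Lemma 1.** *The following hold for arbitrary $Z$.*

*(a) $\mathbb P(\max_{i\le n}X_i\le r_n)\le e^{-H_n(r_n)}$. If $(\xi_n)$ is tight, then $H_n(r_n)$ is bounded.*

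*(b) If $H_n(\kappa r_n)$ is bounded for each $\kappa>0$, then $(\xi_n)$ is tight, and for every $f\in C_c^+$,*
$$\mathbb E[e^{-\xi_n(f)}\mid\boldsymbol\varepsilon]-e^{-\Lambda_n(h_f)}\to0\quad\text{in }L^1.$$

*Proof.* Let $L_n=\Lambda_n(\kappa,\infty]$. Given $\boldsymbol\varepsilon$, the number of points of $\xi_n$ above $\kappa$ is binomial with parameters $(n,L_n/n)$. By the Markov and Chebyshev inequalities, these numbers are tight if and only if $(L_n)$ is tight. By (1),
$$1-\mathbb E\Phi\big(snT(\kappa r_n/\varepsilon)\big)\le\mathbb Ee^{-sL_n}\le\exp\big(-\mathbb E\Phi(snT(\kappa r_n/\varepsilon))\big).$$
The upper bound with $s=\kappa=1$ gives (a), since $(1-L_n/n)^n\le e^{-L_n}$. The lower bound and the last statement of (F1) give tightness in (b).

Now choose $\kappa$ so that $f$ vanishes at heights up to $\kappa$. Put $u_i=n^{-1}\Lambda_n(1-e^{-f(\cdot,i/n)})$. The conditional Laplace functional equals $\prod_i(1-u_i)$, which differs from $e^{-\sum u_i}$ by at most $\sum u_i^2\le L_n^2/n$. By uniform continuity of $f$, we have $|\sum u_i-\Lambda_n(h_f)|\le o(1)L_n$. So the difference in (b) tends to zero in probability, and it is bounded. ∎

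Let $m_n=\Phi(n)\mathbb P(\varepsilon/r_n\in\cdot)$. Suppose that $m_n\to m$ vaguely on $(0,\infty]$, that $m\{\delta\}=0$, and that $g\ge0$ is bounded and $m$-a.e. continuous. The uniform convergence in (F1) gives
$$\mathbb E\big[\Phi(ng(\varepsilon/r_n));\ \varepsilon>\delta r_n\big]\to\int_{(\delta,\infty]}g^\beta\,dm. \tag{2}$$

**Lemma 2.** *Let $T\in RV_{-\gamma}$ and $\sup_nH_n(r_n)<\infty$. Then $r_n\to\infty$. Every subsequence has a further subsequence along which, for some $b,c\in[0,\infty)$ and some Radon measure $m$, we have $nT(r_n)\to c$, $m_n\to m$ vaguely, and*
$$\mathbb E\Phi\big(ng(\varepsilon/r_n)\big)\to J(c\theta)+b\theta^\beta+\int g^\beta\,dm<\infty. \tag{3}$$
*Here $g\ge0$ is any bounded, $m$-a.e. continuous Borel function on $[0,\infty]$ such that $g(0)=0$ and $g(y)\sim\theta T(1/y)$ as $y\downarrow0$, with $\theta\in(0,\infty)$.*

*Proof.* Choose $y_0>0$ with $\bar F(y_0)>0$. Since $H_n(r_n)\ge\bar F(y_0)\Phi(nT(r_n/y_0))$, the sequence $nT(r_n/y_0)$ is bounded. Hence $r_n\to\infty$, and $nT(r_n)$ is bounded by (F3).

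Put $V_n=nT(r_n/\varepsilon)$. By (F1),
$$T(1/\delta)\,m_n(\delta,\infty]\le\mathbb E[\Phi(V_n);\ \varepsilon>\delta r_n]\le H_n(r_n). \tag{4}$$
We may therefore pass to a subsequence with $nT(r_n)\to c$ and $m_n\to m$. Then $V_n\to c\varepsilon^\gamma$ a.s.

Let $\delta$ range over a sequence of non-atoms of $m$ decreasing to $0$. By a diagonal argument, we may assume that
$$B(\delta)=\lim_n\mathbb E[\Phi(V_n);\ \varepsilon\le\delta r_n]$$
exists for each such $\delta$. Fatou's lemma gives $B(\delta)\ge J(c)$. Define $b=\lim_{\delta\downarrow0}B(\delta)-J(c)\ge0$.

The function $\Delta(t)=\Phi(\theta t)-\theta^\beta\Phi(t)$ is continuous and is $o(\Phi(t))$ at infinity. So for each $\eta>0$ we have $|\Delta|\le\eta\Phi+C_\eta$. Since $\mathbb E\Phi(V_n)$ is bounded, **the variables $\Delta(V_n)$ are uniformly integrable.** Therefore
$$\mathbb E[\Phi(\theta V_n);\ \varepsilon\le\delta r_n]\to\theta^\beta B(\delta)+\mathbb E\Delta(c\varepsilon^\gamma)=J(c\theta)+\theta^\beta\big(B(\delta)-J(c)\big).$$

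Given $\eta\in(0,1)$, take $\delta$ so small that $ng(\varepsilon/r_n)$ lies between $(1\pm\eta)\theta V_n$ on $\{\varepsilon\le\delta r_n\}$. On that event, (F1) places $\Phi(ng(\varepsilon/r_n))$ between $(1\pm\eta)\Phi(\theta V_n)$. Add (2), then let $\delta\downarrow0$ and $\eta\downarrow0$. This proves (3). The limit is finite because $g(y)\le CT(1/y)$ for all $y>0$. ∎

If $m=a\mu_\alpha$, we may take $g(y)=T(x/y)$ in (3). This gives, along the subsequence,
$$H_n(xr_n)\to aI_\alpha x^{-\alpha}+bx^{-\beta\gamma}+J(cx^{-\gamma}),\qquad x>0. \tag{5}$$

We next describe the point process attached to a triple $(m,b,c)$. For $y\in(0,\infty]$, let $\pi_y$ be the law of $yZ$ restricted to $(0,\infty]$. Put $\pi_0=\mu_\gamma$. Let $(w_j,y_j)$ be a Poisson process on $(0,\infty)\times[0,\infty]$, independent of $\boldsymbol\varepsilon$, with intensity
$$\frac{\beta}{\Gamma(1-\beta)}w^{-1-\beta}dw\otimes(b\delta_0+m)(dy). \tag{6}$$
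Set $\Lambda'=\sum_jw_j\pi_{y_j}$ and $\Lambda=cW\mu_\gamma+\Lambda'$. For $h\in C_c^+((0,\infty])$,
$$\mathbb E[e^{-\Lambda(h)}\mid\boldsymbol\varepsilon]=e^{-cW\mu_\gamma(h)-R(h)},\qquad R(h):=b\mu_\gamma(h)^\beta+\int g_h^\beta\,dm. \tag{7}$$

For such $h$, the function $g_h$ is continuous on $[0,\infty]$, and regular variation of $T$ gives $g_h(y)/T(1/y)\to\mu_\gamma(h)$ as $y\downarrow0$. So for the triples of Lemma 2, $R(h)$ and $cW$ are finite, and $\Lambda$ is a Radon measure.

Whenever $\Lambda$ is Radon, let $\Xi(m,b,c)$ be the Cox process directed by $\Lambda\otimes\mathrm{Leb}$. Its conditional Laplace functional at $f$ is (7) with $h=h_f$. Since $1-\mathbb E(1-g)^Q=g^\beta$, the processes $\Xi(a\mu_\alpha,b,c)$ and $\Xi_{a,b,c}$ have the same law given $\boldsymbol\varepsilon$.

**Lemma 3.** *Along a subsequence as in Lemma 2, $\xi_n$ converges jointly to $\Xi(m,b,c)$.*

*Proof.* Let $h=h_f\not\equiv0$ and $\theta=\mu_\gamma(h)$. For each $k$, we have $ng_h(\varepsilon_k/r_n)\to c\theta\varepsilon_k^\gamma$ a.s. So, in (1),
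$$x_{n,k}\to x_k:=\mathbb E[1-e^{-c\theta p_k\varepsilon^\gamma}]<1.$$
Since $\sum_kx_k=J(c\theta)$, relation (3) gives $\sum_kx_{n,k}\to\sum_kx_k+R(h)$.

The numbers $x_{n,k}$ are nonincreasing in $k$, so $x_{n,k}\le C/k$. Hence $-\log(1-x_{n,k})-x_{n,k}=O(k^{-2})$ for large $k$, uniformly in $n$. By dominated convergence, for every $j$,
$$\prod_{k>j}(1-x_{n,k})\to e^{-R(h)}\prod_{k>j}(1-x_k).$$
For a bounded function $\varphi=\varphi(\varepsilon_1,\dots,\varepsilon_j)$, independence now gives
$$\mathbb E[\varphi e^{-\Lambda_n(h)}]\to\mathbb E[\varphi e^{-c\theta W-R(h)}].$$
Lemma 1(b), which applies by (F3), completes the proof. ∎

**Lemma 4.** *Suppose $\Xi(m,b,c)\overset d=\Xi(m',b',c')$. Then $m=m'$. Moreover $(b,c)=(b',c')$ in each of these cases: $c=c'$; the equality in law holds jointly with $\boldsymbol\varepsilon$; or $W$ is not distributed as a multiple of $S$.*

*Proof.* We use two standard facts [8, Chapter 3]. The law of a Cox process determines the law of its directing measure. The law of an infinitely divisible random measure determines its Lévy measure.

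Suppose first that $c=c'$. Dividing Laplace transforms shows that the two measures $\Lambda'$ have the same law. The Lévy measure of $\Lambda'$ is the image of (6) under $(w,y)\mapsto w\pi_y$. This map is injective, with a measurable inverse:

* $w\pi_y$ has infinite mass exactly when $y=0$, and then $w=w\pi_0(1,\infty]$;
* for $y>0$, its mass is $wT(0)$, and $\pi_y(x,\infty]/T(x)\to y^\gamma$ as $x\to\infty$.

Hence $(m,b)=(m',b')$.

Now suppose $c>c'$. Then $W<\infty$ a.s. Put $\psi(t)=-\log\mathbb Ee^{-tW}$. Since $R(th)=t^\beta R(h)$, taking expectations in (7) gives $\psi(ct)-\psi(c't)=\mathrm{const}\cdot t^\beta$. Telescoping along powers of $c'/c$, and using $\psi(0+)=0$, gives $\psi(t)=kt^\beta$ with $k>0$. Thus $W\overset d=k^{1/\beta}S$.

It follows that $\Xi(m,b,c)\overset d=\Xi(m,b+kc^\beta,0)$, and likewise for the other triple. The first case now gives $m=m'$. Joint equality is impossible here, since by (7) it would make $(c-c')W$ constant. ∎

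## 4. Proof of Theorem 1

Assume (C). Every triple from Lemma 2 has $m=a\mu_\alpha$ and the given $c$. By (5) at $x=1$, it has $b=H-aI_\alpha-J(c)$. Lemma 3 therefore gives joint convergence of the whole sequence. The limit is proper because $H>0$.

Conversely, suppose $\xi_n$ converges in distribution to a proper limit. By Lemma 1(a), Lemmas 2 and 3 apply. By Lemma 4, all subsequential triples have the same $m$, so $m_n\to m$ along the whole sequence. Properness forces $m\{\infty\}=0$.

We use Feller's lemma [4, §VIII.8, Lemma 3]. Let $U$ be monotone, $\lambda_{n+1}/\lambda_n\to1$ and $r_n\to\infty$. If $\lambda_nU(r_nx)$ converges on a dense set, with a limit that is finite and positive on some interval, then $U$ is regularly varying and the limit is a multiple of a power of $x$.

If $m\ne0$, apply this with $U=\bar F$ and $\lambda_n=\Phi(n)$. Since $m(x,\infty]\to0$ as $x\to\infty$, we obtain $m=a\mu_\alpha$ with $\alpha>0$, and $\bar F\in RV_{-\alpha}$. If $m=0$, take $a=0$. In both cases the limit is some $\Xi_{a,b,c}$.

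If the convergence is joint, or if $W$ is not distributed as a multiple of $S$, Lemma 4 shows that $b$ and $c$ do not depend on the subsequence. Then (5) gives (C), with $H>0$ by properness. This proves (i) and (ii).

For (iii), note that $H_n$ is nonincreasing, $H_n(\infty)=0$, and $H_n(0+)\to\infty$ as $n\to\infty$. For large $n$, let $r_n=\inf\{r:H_n(r)\le1\}$. By (F3), $H_n(r_n)$ is bounded. Since $\bar F\in RV_{-\alpha}$, every subsequential $m$ has the form $a\mu_\alpha$.

The right side of (5) is continuous in $x$. It is at most $1$ for $x>1$ and at least $1$ for $x<1$, so it equals $1$ at $x=1$. Hence $H_n(r_n)\to1$, and Lemma 3 gives the remaining claim. ∎

Under (C), the right side of (5) is a decreasing bijection of $(0,\infty)$. If $r_n'$ also satisfies (C), it follows that $r_n'/r_n\to x$ for some $x\in(0,\infty)$. The weights become $(ax^{-\alpha},bx^{-\beta\gamma},cx^{-\gamma})$, so the phase is well defined.

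## 5. Proof of Theorem 2

By (2) and by Fatou's lemma, respectively,
$$\liminf_n H_n(s_n)\ge I_\alpha,\qquad\liminf_n H_n(z_n)\ge J(1), \tag{8}$$
whenever the relevant tail is regularly varying.

**(S)** If $\xi_n\Rightarrow\Xi_{1,0,0}$, then $\mathbb P(\max_{i\le n}X_i\le s_n)\to e^{-I_\alpha}$. Lemma 1(a) and (8) give $H_n(s_n)\to I_\alpha$.

Conversely, suppose $H_n(s_n)\to I_\alpha$. By (2),
$$\lim_{\delta\downarrow0}\limsup_n\mathbb E[\Phi(nT(\kappa s_n/\varepsilon));\ \varepsilon\le\delta s_n]=0 \tag{9}$$
holds for $\kappa=1$. For general $\kappa>0$, take $n'=\lfloor\eta n\rfloor$ with $\eta^{\beta/\alpha}<\kappa\wedge1$. Then $s_{n'}/s_n\to\eta^{\beta/\alpha}$. By (F1), the expectation in (9) is eventually at most
$$(n/n')\,\mathbb E[\Phi(n'T(s_{n'}/\varepsilon));\ \varepsilon\le C\delta s_{n'}].$$
So (9) holds for every $\kappa$, and Lemma 1(b) applies.

For $h=h_f$, we have $g_h(y)\le T(\kappa/y)$ for some $\kappa$. By (2) and (9), $\sum_kx_{n,k}\to\int g_h^\beta\,d\mu_\alpha$. Also $\max_kx_{n,k}\to0$, because each $x_{n,k}$ is at most $\bar F(\delta s_n)$ plus the expectation in (9). The product in (1) therefore tends to $\exp(-\int g_h^\beta\,d\mu_\alpha)$, which is the Laplace functional of $\Xi_{1,0,0}$.

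**(N)** Suppose $\xi_n\Rightarrow\Xi_{0,0,1}$. Every subsequential triple has $c=1$, so it equals $(0,0,1)$ by Lemma 4. Then (5) gives $H_n(z_n)\to J(1)$.

Conversely, suppose $H_n(z_n)\to J(1)$. By Fatou's lemma, the event $\{\varepsilon\le\delta z_n\}$ already contributes at least $J(1)$ in the limit. So (4) gives $m_n\to0$, and (C) holds with weights $(0,0,1)$.

Given $\boldsymbol\varepsilon$, the $X_i$ are i.i.d. with tail $T_{\boldsymbol\varepsilon}(x)=\sum_kp_kT(x/\varepsilon_k)$. By the Poisson limit theorem for i.i.d. variables [10, Proposition 3.21], conditional convergence is equivalent to $nT_{\boldsymbol\varepsilon}(xz_n)\to Wx^{-\gamma}$ for all $x>0$. By monotonicity, this is equivalent to $T_{\boldsymbol\varepsilon}(x)/T(x)\to W$.

If $\mathbb E\nu(G(\varepsilon))<\infty$, this holds a.s. by (F2) and dominated convergence. Conversely, if it holds a.s., then
$$\sup_kp_kG(\varepsilon_k)\le\sup_{x>0}T_{\boldsymbol\varepsilon}(x)/T(x)<\infty\quad\text{a.s.},$$
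and (F2) gives $\mathbb E\nu(G(\varepsilon))<\infty$.

**(L)** Suppose $H_n(s_n)$ and $H_n(z_n)$ tend to infinity, and choose $r_n$ with $H_n(r_n)\to1$. By (F3), $r_n/s_n\to\infty$ and $r_n/z_n\to\infty$. So (C) holds with weights $(0,1,0)$.

Conversely, joint convergence to $\Xi_{0,1,0}$ gives (C) with these weights, by Theorem 1 and Lemma 4. Thus $s_n$ and $z_n$ are $o(r_n)$, while $H_n(xr_n)\to x^{-\beta\gamma}$ for every $x$. Hence $H_n(s_n)$ and $H_n(z_n)$ tend to infinity. The last assertion follows from (8). ∎

## 6. Proof of Theorem 3

The next lemma is a product version of the lower-limit theorems of Rudin [11] and Foss and Korshunov [5]. Its proof adapts their method of subadditive weights; see also [6].

**Lemma 5.** *Let $A,B\ge0$ be independent, with $\mathbb P(A>x)\in RV_{-1}$ and $0<\mathbb EB<\infty$. Suppose that, for finite $k$ and $k'$,*
$$\frac{\mathbb P(B>x)}{\mathbb P(A>x)}\to k,\qquad\frac{\mathbb P(AB>x)}{\mathbb P(A>x)}\to k'.$$
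*Then $k'\le\mathbb EB+k\,\mathbb EA$.*

*Proof.* Suppose $\mathbb EA=\infty$. Then $\mathcal M(t)=\mathbb E(A\wedge t)$ is unbounded and slowly varying, and $\mathbb E(AB\wedge t)/\mathcal M(t)\to k'$. Jensen's inequality gives $\mathbb E(AB\wedge t)\le\mathbb EB\cdot\mathcal M(t/\mathbb EB)$. Hence $k'\le\mathbb EB$.

Suppose $\mathbb EA<\infty$, and fix $\eta>0$. For each $\delta>0$ we have $\mathbb EA^{1+\delta}=\infty$. So there is $t_\delta>1$ such that
$$\phi_\delta(x)=x\big[((x\vee1)\wedge t_\delta)^\delta-1\big]$$
satisfies $\mathbb E\phi_\delta(A)=\eta$. The function $(x\vee1)\wedge t_\delta$ is submultiplicative, which gives
$$\phi_\delta(xy)\le y\phi_\delta(x)+x\phi_\delta(y)+\phi_\delta(x)\phi_\delta(y).$$

The functions $\phi_\delta$ are nondecreasing and tend to $0$ pointwise as $\delta\downarrow0$. From $\mathbb E\phi_\delta(X)=\int\mathbb P(X>x)\,d\phi_\delta(x)$, we get $\mathbb E\phi_\delta(B)\to k\eta$ and $\mathbb E\phi_\delta(AB)\to k'\eta$. Hence $k'\eta\le\eta\,\mathbb EB+k\eta\,\mathbb EA+k\eta^2$. Divide by $\eta$ and let $\eta\downarrow0$. ∎

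Write $\Phi(t)\sim C_0t^\beta$. Let $\tilde Z$ be independent of $\varepsilon$, with tail $T^\beta$. Then $K(x)=\mathbb P(\varepsilon\tilde Z>x)$ and $I_\alpha=\mathbb E\tilde Z^\alpha$.

With $V_n$ as in Lemma 2, we have $n^\beta K(r_n)=\mathbb EV_n^\beta$. This is bounded if and only if $H_n(r_n)$ is. Suppose it is bounded and $nT(r_n)\to c$. The uniform integrability argument of Lemma 2, applied to $\Phi(t)-C_0t^\beta$, gives
$$H_n(r_n)-\Phi(n)K(r_n)\to J(c)-c_*\mathbb E\varepsilon^{\beta\gamma},\qquad c_*:=C_0c^\beta. \tag{10}$$

Under (C), therefore,
$$\Phi(n)\big(\bar F(r_n),\,T(r_n)^\beta,\,K(r_n)\big)\to(a,c_*,k_*),\qquad k_*:=aI_\alpha+b+c_*\mathbb E\varepsilon^{\beta\gamma}>0.$$
For large $x$, take the largest $n$ with $r_n\le x$, so that $x<r_{n+1}$. Monotonicity and $\Phi(n+1)\sim\Phi(n)$ give
$$\frac{\bar F(x)}{K(x)}\to\frac a{k_*},\qquad\frac{T(x)^\beta}{K(x)}\to\frac{c_*}{k_*}. \tag{11}$$

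**(i)** Necessity follows from (11). Conversely, assume $\bar F+T^\beta=o(K)$. By (F3), $K(\delta x)\le C_\delta K(x)$, so $\bar F(\delta x)=o(K(x))$ for each $\delta>0$. Thus, for fixed $u>0$,
$$K(ux)=\mathbb E[T(ux/\varepsilon)^\beta;\ \varepsilon\le\delta x]+o(K(x)).$$
On $\{0<\varepsilon\le\delta x\}$, the ratio $T(ux/\varepsilon)/T(x/\varepsilon)$ is uniformly close to $u^{-\gamma}$ when $\delta$ is small. Hence $K\in RV_{-\beta\gamma}$, and we can choose $r_n$ with $\Phi(n)K(r_n)\to1$. By the hypothesis and (10), condition (C) holds with $a=c=0$ and $H=1$.

**(ii)** Suppose $a>0$. Then $\bar F\in RV_{-\alpha}$, by Section 4. If also $c>0$, then (11) forces $\alpha=\beta\gamma$. Apply Lemma 5 with $A=\varepsilon^\alpha$, $B=\tilde Z^\alpha$, $k=c_*/a$ and $k'=k_*/a$. It gives $b\le0$.

If $a=0<c$, apply Lemma 5 with $A=\tilde Z^{\beta\gamma}$, $B=\varepsilon^{\beta\gamma}$, $k=0$ and $k'=k_*/c_*$. Again $b\le0$.

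**(iii)** If $a>0$, then $\bar F\in RV_{-\alpha}$ and $I_\alpha<\infty$, so $\alpha<\beta\gamma$. Conversely, suppose $\bar F\in RV_{-\alpha}$ with $\alpha<\beta\gamma$. Then $\tilde Z$ has a finite moment of order greater than $\alpha$, and Breiman's lemma gives $K\sim I_\alpha\bar F$. By (10), the normalization $s_n$ gives weights $(1,0,0)$.

If $c>0$, then $J(c)<\infty$, so $\mathbb E\varepsilon^{\beta\gamma}<\infty$. Conversely, this moment condition gives the noise phase by Theorem 2(N), because $G(y)\le C(1+y^\gamma)$.

The remaining case is $a=c=0$. Put $\mathcal M(x)=\mathbb E(\varepsilon^{\beta\gamma}\wedge x)$. Then $K(x)\asymp x^{-\beta\gamma}\mathcal M(x^{\beta\gamma})$. So the criterion in (i) says that $\mathcal M$ is unbounded and $x\mathbb P(\varepsilon^{\beta\gamma}>x)=o(\mathcal M(x))$. Since $\mathcal M$ has the monotone density $\mathbb P(\varepsilon^{\beta\gamma}>x)$, the second condition is equivalent to slow variation of $\mathcal M$. ∎

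## 7. Proof of Theorem 4

Here $I_\alpha<\infty$ if and only if $\tau<-1$, and $J(1)<\infty$ if and only if $d<-1$. So the first row of the table follows from Theorem 2(L).

Each remaining normalization satisfies $t:=\log r_n=\gamma^{-1}\log n+O(\log\log n)$. Put $D_n=n^\beta r_n^{-\alpha}$. We split $H_n(r_n)=\mathbb E\Phi(V_n)$ into the blocks $\{j-1<\log\varepsilon\le j\}$. On block $j$, for $1\le j\le t$,
$$V_n^\beta\asymp D_ne^{\alpha j}(1+t-j)^\tau,\qquad \log V_n=\gamma j+O(\log t).$$
Also $\Phi(x)\le Cx^\beta(1+|\log x|)^\lambda$ for all $x>0$. We obtain three bounds.

* For $\log^2t\le j\le t$, block $j$ contributes at most $CD_nj^d(1+t-j)^\tau$. If $r_n=z_n$, this holds for all $1\le j\le t$, because then $\log V_n=\gamma j+O(1)$ for $j\le t/2$.
* The event $\{\log\varepsilon\le\log^2t\}$ contributes at most $D_nt^\tau(\log t)^C$.
* The event $\{\log\varepsilon>t-1\}$ contributes at most $\Phi(n)\bar F(r_n/e)\le CD_nt^d$.

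The sum of the first bound over $j_0\le j\le t-j_0$ is at most
$$CD_n\Big(t^\tau\sum_{j_0\le j\le t}j^d+t^d\sum_{j_0\le j\le t}j^\tau\Big). \tag{12}$$

In the second row, $D_n\asymp t^{-d}$, so the second bound tends to zero. In the third and fourth rows, $D_n\asymp t^{-\tau}$. In all three rows, (12) tends to zero as $n\to\infty$ and then $j_0\to\infty$.

The first two limits in (C) hold with the tabulated $a$ and $c$, by direct substitution. In the same iterated limit, $\{\log\varepsilon\le j_0\}$ contributes $J(c)$ by bounded convergence, and $\{\log\varepsilon>t-j_0-1\}$ contributes $aI_\alpha$ by (2). Hence (C) holds with $b=0$.

Now let $d,\tau>-1$, and fix $\eta\in(0,1/2)$. By the three bounds, the event $\{\log\varepsilon\notin[\eta t,(1-\eta)t]\}$ contributes at most
$$C\big(\eta^{d+1}+\eta^{\tau+1}+o(1)\big)D_nt^{d+\tau+1}.$$
On the complementary event, uniformly,
$$\Phi(V_n)\sim C_0C_2D_n\,\varepsilon^\alpha(\gamma\log\varepsilon)^\lambda(t-\log\varepsilon)^\tau.$$
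For $0<x<y$, integration by parts gives
$$\mathbb E[\varepsilon^\alpha;\ xt<\log\varepsilon\le yt]\sim\alpha C_1t^{\sigma+1}\int_x^yu^\sigma du.$$
Using Riemann sums and then letting $\eta\downarrow0$, we get
$$H_n(r_n)\sim\alpha\gamma^\lambda C_0C_1C_2\,\mathrm B(d+1,\tau+1)\,D_nt^{d+\tau+1}.$$
The stated $r_n$ makes this tend to $1$. ∎

## 8. Proof of Theorem 5

Theorem 4 supplies four phases, all attainable with $\lambda=0$. It remains to construct $\{a,b\}$, $\{a,b,c\}$ and $\{b,c\}$. By Theorem 3(ii), the slowly varying factor of $\nu$ cannot tend to a positive constant, and we will make it oscillate. Taking powers of $\varepsilon$, $Z$ and $r_n$, we may assume $\gamma=1$ and $\alpha=\beta$.

**The noise.** For $u\ge0$, put
$$v(u)=\frac1{(1+u)(1+\log(1+u))^{3/2}},\qquad q(u)=-\frac{\log v(u)}\beta,\qquad\chi(u)=u+q(u).$$
Define $T(e^u)=e^{-\chi(u)}$. Then $q'(u)\sim1/(\beta u)$, so $T\in RV_{-1}$. Also
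$$\int_u^\infty v=\frac{2}{\sqrt{1+\log(1+u)}},\qquad I_\beta=1+2\beta.$$

**The frequencies.** Fix $\omega\in\{1/2,3/4\}$. For large $x$, put
$$\Pi(x)=\log\log\log x,\qquad M=\Pi^\omega,\qquad\rho=\sqrt{1-M^{-2}},\qquad\ell=1+\rho\cos\vartheta,$$
where $\vartheta$ is a primitive of $1/\Pi$. Then $(2M^2)^{-1}\le\ell\le2$. For every $\varphi$,
$$\frac{\rho|\sin\varphi|}{1+\rho\cos\varphi}\le M. \tag{13}$$
Hence $|(\log\ell)'|\le M/\Pi+o(1)\to0$, and $\ell(\log x)$ is slowly varying.

Choose $(p_k)$ with $\Phi(e^x)\sim e^{\beta x}\ell(x)$. To do so, for all sufficiently large $k$ let $1/p_k$ solve $y^\beta\ell(\log y)=\Gamma(1-\beta)k$. These $p_k$ are summable because $\beta<1$. Put the remaining mass on finitely many urns.

**Lemma 6.** *There is $\kappa_0>0$ such that, as $N\to\infty$,*
$$\int_0^{\log N}v(u)\frac{\ell(N-u-q(u))}{\ell(N-u)}\,du=2+o(1)+(\kappa_0+o(1))\,\Pi(N)^{\omega-1/2}.$$

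*Proof.* In this proof, $\Pi$, $M$ and $\rho$ are evaluated at $N$. For $0\le y\le2\log N$,
$$\ell(N-y)=1+\rho\cos(\vartheta(N)-y/\Pi)+O(N^{-1}\log^2N).$$
The error is $o(M^{-2})$. So, up to a uniform factor $1+o(1)$, the ratio in the integral equals
$$\Psi=\frac{1+\rho\cos(\varphi-\zeta)}{1+\rho\cos\varphi}=\cos\zeta+\frac{1-\cos\zeta}{1+\rho\cos\varphi}+\frac{\rho\sin\varphi\,\sin\zeta}{1+\rho\cos\varphi},$$
where $\varphi=\vartheta(N)-u/\Pi$ and $\zeta=q(u)/\Pi$. The mean of $\Psi$ over a period of $\varphi$, with $\zeta$ fixed, is
$$\bar\Psi=1+(M-1)(1-\cos\zeta).$$

We claim that $\int_0^{\log N}v\,(\Psi-\bar\Psi)\,du\to0$. For $u\le\Pi^4$, we have $M\zeta\to0$ uniformly. By (13), $|\log\Psi|\le M\zeta$, so both $\Psi$ and $\bar\Psi$ tend uniformly to $1$ on this range.

For $u\ge\Pi^4$, the function $v(\Psi-\bar\Psi)$ is a sum of two products. In each product, one factor is a periodic function of $\varphi$ with mean zero, bounded by $O(M^2)$. It has a primitive in $u$ of size $O(\Pi M^2)=O(\Pi^{5/2})$. The other factor is $v(1-\cos\zeta)$ or $v\sin\zeta$, whose supremum and total variation on $[\Pi^4,\infty)$ are $O(\Pi^{-4})$. Integration by parts proves the claim.

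Next, $\int_{\log N}^\infty v\bar\Psi=O(M/\sqrt{\log\log N})\to0$. The image of $v(u)\,du$ under $q$ has density $v/q'$ at $z=q(u)$. This density is at most $Cz^{-3/2}$ and is asymptotic to $\beta^{-1/2}z^{-3/2}$. Substituting $z=\Pi w$ and using dominated convergence,
$$\Pi^{1/2}\int_0^\infty v(1-\cos\zeta)\,du\to\kappa_0:=\beta^{-1/2}\int_0^\infty(1-\cos w)w^{-3/2}dw.$$
Since $\int_0^\infty v=2$, the lemma follows. ∎

**The signal.** Put $N=\log n$ and $r_n=e^t$. We define three models, specifying $\bar F(e^s)$ for large $s$.

| Model | $\omega$ | $\bar F(e^s)$ | Choice of $t$ | $(a,c)$ |
|---|---|---|---|---|
| 1 | $1/2$ | $e^{-\beta s}/\ell(s)$ | $t=N$ | $(1,0)$ |
| 2 | $1/2$ | $e^{-\beta\chi(s)}/\ell(\chi(s))$ | $\chi(t)=N$ | $(1,1)$ |
| 3 | $3/4$ | $\Pi(s)^{-1/4}e^{-\beta\chi(s)}/\ell(\chi(s))$ | $\chi(t)=N$ | $(0,1)$ |

In each model, the logarithmic derivative of $\bar F(e^s)$ tends to $-\beta$. So $\bar F$ is a valid tail in $RV_{-\beta}$, and for large $s$ the variable $\log\varepsilon$ has a density asymptotic to $\beta\bar F(e^s)$. The first two limits in (C) hold with the listed $(a,c)$, by substitution.

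We split $H_n(r_n)$ into four ranges of $s=\log\varepsilon$, using a large constant $s_0$.

*The range $s>t$.* Here $V_n=n$. The contribution is $\Phi(n)\bar F(r_n)\to a$.

*The range $s=t-u$ with $0\le u\le\log N$.* Uniformly on this range,
$$\Phi(V_n)\sim e^{\beta(N-u)}v(u)\,\ell(N-u-q(u)),\qquad\bar F(e^{t-u})\sim\frac{\Pi(N)^{1/2-\omega}e^{-\beta(N-u)}}{\ell(N-u)}.$$
For models 2 and 3, we used $\chi(t-u)=N-u+o(1)$. By Lemma 6, the contribution tends to $2\beta a+\beta\kappa_0$.

*The range $s_0<s<t-\log N$.* Use $\Phi(x)\le Cx^\beta$ and $1/\ell\le2M^2$. The integrand with respect to $ds$ is at most $Cv(t-s)M(s)^2$ in model 1. It is at most $Cv(t-s)v(s)M(s)^2/v(t)$ in models 2 and 3. Splitting at $s=t/2$, the contribution is at most
$$C\int_{s_0}^\infty v(s)M(s)^2ds+CM(N)^2\int_{\log N}^\infty v(u)\,du.$$
This tends to zero as $n\to\infty$ and then $s_0\to\infty$.

*The range $s\le s_0$.* By bounded convergence, the contribution tends to $\mathbb E[\Phi(c\varepsilon);\ \varepsilon\le e^{s_0}]$.

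These estimates show that $H_n(r_n)$ is bounded, so $J(c)<\infty$ by Fatou's lemma. Letting $s_0\to\infty$ gives
$$H_n(r_n)\to aI_\beta+\beta\kappa_0+J(c).$$
Thus (C) holds with $b=\beta\kappa_0>0$. The three models have phases $\{a,b\}$, $\{a,b,c\}$ and $\{b,c\}$, respectively. ∎
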